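\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Bm}{\mathbf{B}_-}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rational curves and the divisorial Zariski decomposition]{Rational curves and the
divisorial Zariski decomposition on varieties with vanishing first Chern class}
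\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over the complex numbers. Let $D$ be a pseudo-effective $\bR$-divisor on a smooth
projective variety $X$. Nakayama \cite{Nak04} and Boucksom \cite{Bou04} decompose it as
$$D=P(D)+N(D),$$
where $P(D)$ is nef in codimension one and $N(D)$ is an effective divisor whose support is the
divisorial part of the non-nef locus $\Bm(D)$. A prime divisor $E$ is \emph{exceptional} if $N(E)=E$.

When $c_1(X)=0$, Druel \cite{Dru11} contracts the components of $N(D)$ by a minimal model program.
When $X$ is symplectic, he deduces a criterion that involves no other birational model: $E$ is
exceptional if and only if its general point lies on a rational curve $\ell\subset E$ with
$E\cdot\ell<0$.

We show that this criterion fails on Calabi--Yau manifolds of every dimension at least $3$, and we
find one that holds whenever $c_1(X)=0$. It detects every point of the non-nef locus, and it computes
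the coefficients of $N(D)$.

Let $\bD$ be the unit disc. A \emph{bubble at} $x\in X$ is a non-zero effective $1$-cycle $\beta$ for
which there are holomorphic maps $f_l,f:\bD\to X$, with $f(0)=x$, such that $f_l\to f$ locally
uniformly on $\bD\setminus\{0\}$ and the graphs of the $f_l$ converge, as currents on $\bD\times X$, to
$\mathrm{graph}(f)+\{0\}\times\beta$. Its support is a connected union of rational curves containing $x$.
Every irreducible rational curve through $x$ is a bubble at $x$.

\begin{theo}\label{theo:intro1}
Let $X$ be a smooth projective variety with $c_1(X)=0$ and let $D$ be a pseudo-effective
$\bR$-divisor on $X$.
\begin{enumerate}
\item A point $x$ belongs to $\Bm(D)$ if and only if there is a bubble $\beta$ at $x$ with
$D\cdot\beta<0$.
\item Suppose that $D$ is big, and let $E$ be a component of $N(D)$. At a general point of $E$ there
is a bubble $\beta$ such that
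$$E\cdot\beta<0,\qquad P(D)\cdot\beta=0,\qquad
E'\cdot\beta=0\ \text{ for every other component $E'$ of $N(D)$.}$$
\item Let $E$ be a component of $N(D)$ and let $x\in E$ be very general. The coefficient of $E$ in
$N(D)$ is
$$\sup\Big\{\frac{D\cdot\beta}{E\cdot\beta}\ :\ \beta\text{ is a bubble at }x
\text{ and } E\cdot\beta<0\Big\}.$$
\end{enumerate}
\end{theo}

In particular, a prime divisor $E$ is exceptional if and only if there is a bubble of negative
$E$-degree at its general point. Assertion (2) is a substitute for the orthogonality of the
decomposition, which Boucksom proves for the intersection form of a surface and for the
Beauville--Bogomolov form of a hyperk\"ahler manifold.

The proof applies to all adjoint divisors. Mori's theorem \cite{Mor82} says that if $K_X$ is not nef,
then it is negative on some rational curve. We obtain a pointwise version of it.

\begin{theo}\label{theo:intro2}
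Let $(X,\Delta)$ be a projective $\bQ$-factorial klt pair and let $D=K_X+\Delta$. Then assertion
\textup{(1)} of Theorem \ref{theo:intro1} holds, whether or not $D$ is pseudo-effective.
Assertion \textup{(2)} holds if $D$ is big, and assertion \textup{(3)} holds if $D$ is pseudo-effective.
\end{theo}

The components of $\Bm(K_X+\Delta)$ are known to be uniruled, by work of Takayama \cite{Tak08} and of
Boucksom, Broustet and Pacienza \cite{BBP13} (see also \cite{Kaw91}). Uniruledness gives no information
on the degree of the curves. Payne \cite{Pay06} and Choi \cite{Cho12} detect base loci by curves of
negative degree, extending \cite{BDPP13}, but their curves lie on small modifications of $X$. The cycles
above are effective on $X$ itself.

Besides \cite{BCHM10}, we use a recent theorem of Z.~Xu \cite{Xu26} on rational curves in the smooth
locus of a Fano variety (Theorem \ref{theo:xu} below). We only run minimal model programs with scaling.
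We prove nothing about the termination of arbitrary sequences of flips, the main difficulty pointed out
in \cite{Dru11}. Hashizume \cite{Has26} has settled it when the boundary or the adjoint divisor is big.

In the last section we show that reducible cycles cannot be avoided. This result is independent of
\cite{Xu26}.

\begin{theo}\label{theo:exemple}
For every $n\ge3$ there is a smooth projective $n$-fold $X$, with $K_X\sim0$ and $H^p(X,\cO_X)=0$ for
$0<p<n$, containing an exceptional prime divisor $E$ with the following property. A positive multiple of
the pull-back of $\cO_X(E)$ to the normalization of $E$ is effective, and this pull-back is big if
$n\ge4$. In particular, $E\cdot C\ge0$ for every irreducible curve $C$ through a general point of $E$.
\end{theo}

Thus, on a Calabi--Yau manifold, a divisor can be pseudo-effective on every prime divisor without being
nef in codimension one. Payne \cite{Pay06} exhibited this phenomenon on toric varieties.

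\section{Asymptotic multiplicities and bubbles}

We first fix notation, and then prove the elementary half of the criterion. In this section $X$ is a
normal projective $\bQ$-factorial variety.

\subsection{The divisorial Zariski decomposition}
Let $E$ be a prime divisor. If $D$ is big, $\nu_E(D)$ is the infimum of the coefficient of $E$ in the
effective $\bR$-divisors numerically equivalent to $D$. If $D$ is pseudo-effective and $A$ is ample,
$\nu_E(D+\varepsilon A)$ increases to a limit $\nu_E(D)$ as $\varepsilon$ decreases to $0$. One sets
$N(D)=\sum_E\nu_E(D)E$.

For any $\bR$-divisor $D$, a point $x$ lies outside $\Bm(D)$ if, for every ample $\bR$-divisor $A$, the
divisor $D+A$ is numerically equivalent to an effective divisor whose support misses $x$. We have
$\Bm(D)=\bigcup_A\Bm(D+A)$. If $D$ is not pseudo-effective, then $\Bm(D)=X$.

\subsection{Some properties of bubbles}
Let $f_l,f:\bD\to X$ be holomorphic maps with $f_l\to f$ locally uniformly on $\bD\setminus\{0\}$. Let
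$H$ be an effective Cartier divisor that does not contain $f(\bD)$. Choose $r$ such that $f^*H$ has no
point with $0<|t|\le r$, and let $d_l(H)$ be the degree of $f_l^*H$ on $\{|t|<r\}$.

\begin{lemm}\label{lemm:bulle}
If $d_l(H)$ is bounded for one ample $H$, then a subsequence of the graphs converges to
$\mathrm{graph}(f)+\{0\}\times\beta$, where $\beta$ is zero or a bubble at $f(0)$. Whenever the graphs
converge in this way, we have, for every $H$ as above and $l\gg0$,
\begin{equation}\label{eq:degre}
H\cdot\beta=d_l(H)-\ord_0f^*H.
\end{equation}
\end{lemm}

\begin{proof}
Let $\theta$ be the curvature form of a smooth metric on $\cO_X(H)$. By the Poincar\'e--Lelong formula,
$\int_{|t|<r}f_l^*\theta-d_l(H)$ is an integral over the circle $|t|=r$. It therefore converges to
$\int_{|t|<r}f^*\theta-\ord_0f^*H$. This gives \eqref{eq:degre}.

For $H$ ample, it also shows that the areas of the $f_l$ near $0$ are bounded when $d_l(H)$ is. The first
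assertion then follows from Gromov's compactness theorem \cite[Chapters 4 and 5]{MS12}, applied in a
projective space containing $X$. That theorem also shows that $\beta$ is the image of a tree of spheres
attached to $f$ at $0$.
\end{proof}

\begin{lemm}\label{lemm:facile}
Let $\beta$ be a bubble at $x$. If $G$ is an effective $\bR$-divisor with $x\notin\Supp G$, then
$G\cdot\beta\ge0$. If $x\notin\Bm(D)$, then $D\cdot\beta\ge0$.
\end{lemm}

\begin{proof}
Apply \eqref{eq:degre} to a Cartier multiple of each component of $G$. If $x\notin\Bm(D)$, it follows
that $(D+A)\cdot\beta\ge0$ for every ample $A$, and we let $A$ tend to $0$.
\end{proof}

\section{The minimal model program}

Our bubbles come from discs that converge on a minimal model while staying in the open set where this
model is isomorphic to $X$. We construct such discs first, and then prove Theorems \ref{theo:intro1} and
\ref{theo:intro2}.

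A rational curve $\ell$ in a smooth variety, or in a smooth Deligne--Mumford stack, is \emph{free} if the
pull-back of the tangent bundle by $\ell$ is nef. Its free deformations then cover a dense open set, and
a general one avoids any given closed set of codimension at least two (see \cite[II.3]{Kol96}).

\begin{theo}[{\cite[Theorem 1.1]{Xu26}}]\label{theo:xu}
The smooth locus of a klt Fano variety of positive dimension contains a free rational curve.
\end{theo}

From now on a \emph{disc} is a continuous map from a closed disc of $\bC$ which is holomorphic in the
interior. Limits of discs are uniform.

\begin{prop}\label{prop:lissage}
Let $V$ be an affine $\bQ$-factorial klt variety, and let $Z\subset V$ be a closed set of codimension at
least two containing the singular locus. Let $\gamma:\overline\bD\to V$ be a disc with
$\gamma^{-1}(Z)\subset\{0\}$. Then there is an integer $k\ge1$ such that $t\mapsto\gamma(t^k)$ is a limit
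of discs in $V\setminus Z$.
\end{prop}

We remove the contacts of the disc with the exceptional divisors of a resolution, one divisor at a time,
in the order in which a minimal model program contracts them. This scheme is the one by which Xu
descends free curves from a log resolution; see also \cite{CT26}.

\subsection{Free curves on the contracted divisors}\label{sec:libres}
Let $\pi:W_0\to V$ be a projective resolution which is an isomorphism over $V\setminus Z$, and such that
$\pi^{-1}(Z)=F_1\cup\dots\cup F_r$ is a divisor with simple normal crossings. Over $V$, the divisor
$K_{W_0}+\sum F_j$ is $\bQ$-linearly equivalent to a combination of all the $F_j$ with positive
coefficients. By \cite[Theorem 3.4]{Bir12}, a $(K_{W_0}+\sum F_j)$-MMP over $V$ with ample scaling
terminates and contracts every $F_j$.

Number the $F_j$ in the order in which they are contracted, and use the same letters for their strict
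transforms. Let $c_i:W_i\to W_i'$ be the step that contracts $F_i$. The pair $(W_i,\sum_{j\ge i}F_j)$ is
$\bQ$-factorial and dlt. Fix an integer $m_0$ such that, for every $i$ and all $m_j\ge m_0$, the divisors
\begin{equation}\label{eq:ample}
-\Big(K_{W_i}+F_i+\sum_{j>i}\big(1-\tfrac1{m_j}\big)F_j\Big)
\qquad\text{and}\qquad L=-F_i+\sum_{j>i}\tfrac1{m_j}F_j
\end{equation}
are $c_i$-ample. We define integers $m_i\ge m_0$ and dense open sets $F_i^\circ\subset F_i$ by descending
induction on $i$.

Suppose that $m_j$ is defined for $j>i$. By the classification of dlt surface pairs
\cite[\S4.1]{KM98}, there is an open set $W_i^\circ\subset W_i$ whose complement meets $F_i$ in
codimension at least two in $F_i$, and at each point of which one of the following holds:
\begin{itemize}
\item the pair has simple normal crossings, with at most two components through the point;
\item the point lies on $F_i$ and on no other $F_j$, and $(W_i,F_i)$ is \'etale locally the product of a
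smooth variety with a plt cyclic quotient $(\bA^2,\{y_1=0\})/\mu_e$.
\end{itemize}
Let $\cW$ be the smooth Deligne--Mumford stack obtained from $W_i^\circ$ by taking the canonical orbifold
structure at the quotient singularities and the $m_j$-th root of $F_j$ for $j>i$. The reduced preimage
$\cF\subset\cW$ of $F_i$ is a smooth Cartier divisor.

\begin{lemm}\label{lemm:libre}
There is a free curve $\ell:\bP^1\to\cF$ with $\deg\ell^*\cO_\cW(\cF)<0$.
\end{lemm}

\begin{proof}
Let $G$ be a general fibre of the Stein factorization of $c_i|_{F_i}$, and let $\cG$ be its preimage in
$\cF$. By adjunction and \eqref{eq:ample}, the orbifold structure of $\cG$ is that of a klt log Fano pair
$(G,\Theta)$, away from a closed set of codimension two. The divisor $L$ defines a line bundle on $\cG$
on which the stabilizers act faithfully. Since $c_i$ is extremal, $L|_G$ is $\bQ$-linearly equivalent to
a positive multiple of $-(K_G+\Theta)$.

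Set $R=\bigoplus_{k\ge0}H^0(\cG,kL)$. The orbifold cone $C=\Spec R$ is klt (see \cite{Kol04}). It has a
smooth open subset $C^\circ$, with complement of codimension at least two, such that
$\cG=[C^\circ/\Gm]$. Let $\overline C=\Proj R[z]$, where $\deg z=1$. It is the quotient of
$(C\times\bA^1)\setminus\{0\}$ by an action of $\Gm$ that has finite stabilizers and is free in
codimension one. Hence $\overline C$ is klt, and $-K_{\overline C}$ is a positive multiple of $\cO(1)$.

The quotient of the locus of $C^\circ\times\bA^1$ where the action is free is an open subset of
$\overline C$ with complement of codimension at least two. By Theorem \ref{theo:xu} it contains a free
rational curve. It maps smoothly to $\cG$, and $L$ pulls back to $\cO(1)$. We thus get a non-constant free
curve $\ell$ in $\cG$. The normal bundle of $\cG$ in $\cF$ is trivial, so $\ell$ is free in $\cF$.
Finally, $-F_i$ is $c_i$-ample.
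\end{proof}

Set $m_i=-m_0\deg\ell^*\cO_\cW(\cF)$. Choose $F_i^\circ$ so that it is covered by free deformations of
$\ell$, meets no other $F_j$, and lies in the locus where $W_0\dashrightarrow W_i$ and $\cW\to W_i$ are
isomorphisms. Composing with self-maps of $\bP^1$, we find through each point of $F_i^\circ$, and for each
positive multiple $m$ of $m_i$, a free curve in $\cF$ on which $\cF$ has degree $-m$.

\subsection{Moving discs off the singular locus}
For $1\le i\le r+1$, let $\cS_i$ be the set of discs $f$ in $V$, with boundary in $V\setminus Z$, that
satisfy the following condition. At each point of $f^{-1}(Z)$, the lift of $f$ to $W_0$ meets
$F_j^\circ$ for some $j\ge i$, with multiplicity divisible by $m_j$. So $\cS_{r+1}$ is the set of discs in
$V\setminus Z$. Let $\overline{\cS}_i$ be the set of limits of discs of $\cS_i$ with a common domain.

Membership in $\overline\cS_i$ is a local property, by the usual gluing of sprays (compare
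\cite{For07}).

\begin{lemm}\label{lemm:local}
Let $f:\overline\bD\to V$ be a disc with boundary in $V\setminus Z$. If the restriction of $f$ to a small
disc around each point of $f^{-1}(Z)$ is in $\overline\cS_i$, then $f\in\overline\cS_i$.
\end{lemm}

\begin{proof}
Multiply generators of the tangent sheaf of $V$ by generators of a high power of the ideal of $Z$. We
obtain vector fields $\xi_1,\dots,\xi_M$ that span the tangent bundle of $V\setminus Z$ and lift to vector
fields on $W_0$ vanishing along $\bigcup F_j$. For small $a\in\bC^M$, let $\rho(\cdot,a)$ be the time-one
flow of $\sum a_p\xi_p$. If $g\in\cS_i$ and $b$ is a small holomorphic map to $\bC^M$, then
$t\mapsto\rho(g(t),b(t))$ has the same contact points and multiplicities as $g$. So it is in $\cS_i$.

Let $B$ be the union of the given small discs, which we may assume disjoint, and let $g_l\to f|_B$ be
approximations whose components are in $\cS_i$. Let $A\subset\overline\bD$ be the complement of smaller
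concentric open discs. Consider the map
$$(a,b)\longmapsto\rho\big(\rho(f,a),-b\big)\big|_{A\cap B},$$
where $a:A\to\bC^M$ and $b:B\to\bC^M$ are small, continuous, and holomorphic in the interior. It takes
values in the Banach manifold of such maps $A\cap B\to V\setminus Z$ (see \cite{For07}). Its differential
at $0$ is $(a,b)\mapsto\sum(a_p-b_p)\,\xi_p\circ f$. This is onto, because the surjection
$\cO^M\to f^*T_V$ splits on the annuli $A\cap B$ and because of the Laurent decomposition.

By the implicit function theorem there are $(a_l,b_l)\to0$ with $\rho(f,a_l)=\rho(g_l,b_l)$ on $A\cap B$.
These maps glue to discs in $\cS_i$ that converge to $f$.
\end{proof}

\begin{lemm}\label{lemm:snc}
Let $W$ be an open subset of one of the models of the program. Suppose that $W$ is smooth, and that the
$F_j$ that meet $W$ have $j\ge i$ and cross normally there. Let $f$ be a disc in $V$, with boundary in
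$V\setminus Z$, that lifts to $W$. If every $f^*F_j$ is divisible by $m_j$, then $f\in\overline\cS_i$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:local} we may work near one point, say $t=0$, in coordinates $y_p$ adapted to the
$F_j$. If $y_p$ defines some $F_j$, write $y_p\circ f=t^{e_p}u_p(t)$ with $u_p$ a unit, and replace it with
$(1+\eta_p)(t-\varepsilon_p)^{e_p}u_p(t)$. Otherwise replace $y_p\circ f$ with $y_p\circ f+\eta_p$.

Take the $\varepsilon_p$ distinct and small. As $\eta$ varies, the value of the new disc at any fixed $t$
moves submersively in its stratum, which is open in $W$ or in one $F_j$. For general small $\eta$, the new
disc therefore avoids any given closed set of codimension at least two in $W$. The preimage of $Z$ in $W$,
with the $F_j^\circ$ removed, is contained in such a set. Hence the new disc is in $\cS_i$.
\end{proof}

\begin{lemm}\label{lemm:pas}
For $1\le i\le r$ we have $\cS_i\subset\overline\cS_{i+1}$.
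\end{lemm}

\begin{proof}
By Lemma \ref{lemm:local}, it is enough to treat a germ $\gamma$ whose lift meets $F_i^\circ$ at $t=0$
with multiplicity $m$ divisible by $m_i$. Let $\Sigma$ be the blow-up of the closed point of
$\Spec\bC[[s,t]]$, let $\Gamma\simeq\bP^1$ be its exceptional curve, and let $T$ be the strict transform
of $\{s=0\}$. Choose a free curve $\ell:\Gamma\to\cF$ that sends $\Gamma\cap T$ to $\gamma(0)$ and on which
$\cF$ has degree $-m$.

We construct compatible maps $g_k:k\Gamma+T\to\cW$, for $k\ge1$, together with isomorphisms
$g_k^*\cO(\cF)\simeq\cO(m\Gamma)$ that match the canonical sections. For $k=1$ take $\ell$ on $\Gamma$ and
$\gamma$ on $T$. The isomorphism exists on $T$ because both sections vanish to order $m$. On $\Gamma$ both
bundles have degree $-m$ and both sections are zero, so an isomorphism exists and can be scaled to agree
at the node.

These data are lifts of the map $\Sigma\to[\bA^1/\Gm]$ defined by $m\Gamma$ along the smooth morphism
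$\cW\to[\bA^1/\Gm]$ defined by $\cF$. The relative tangent bundle of the latter is $T_\cW(-\log\cF)$. The
ideal of $k\Gamma+T$ in $(k+1)\Gamma+T$ is $\cO_\Gamma(k-1)$. So the obstruction to extending $g_k$ lies in
$$H^1\big(\Gamma,\ell^*T_\cW(-\log\cF)\otimes\cO_\Gamma(k-1)\big).$$
This group vanishes, since $\ell^*T_\cW(-\log\cF)$ is an extension of the nef bundle $\ell^*T_\cF$ by
$\cO_\Gamma$.

By Grothendieck's existence theorem, the $g_k$ induce a morphism $g:\Sigma\to W_i^\circ$ such that
\begin{equation}\label{eq:coin}
g|_T=\gamma,\qquad g^*(eF_i)=em\Gamma,\qquad g^*F_j=m_jD_j\quad(j>i).
\end{equation}
Here $eF_i$ is a Cartier multiple of $F_i$, and $D_j$ is the zero scheme of a section of a line bundle.
All these data are defined over a finitely generated $\bC\{s,t\}$-subalgebra of $\bC[[s,t]]$. By Artin's
approximation theorem \cite{Art68}, this subalgebra has a retraction to $\bC\{s,t\}$. So there is a
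holomorphic map $g$ satisfying \eqref{eq:coin} on the blow-up of a small bidisc.

Since $V$ is affine, the composite of $g$ with $W_i\to V$ descends to the bidisc. Hence the discs
$g(s,\cdot)$ converge to $\gamma$ in $V$ as $s\to0$. For $s\ne0$ they lie in $W_i^\circ\setminus F_i$ and
meet each $F_j$, $j>i$, with multiplicities divisible by $m_j$. They belong to $\overline\cS_{i+1}$ by
Lemma \ref{lemm:snc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lissage}]
Take $k=m_1\cdots m_r$. Lemma \ref{lemm:snc}, applied to $W_0$, gives $\gamma(t^k)\in\overline\cS_1$.
Lemma \ref{lemm:pas} gives $\overline\cS_1\subset\overline\cS_{r+1}$.
\end{proof}

\subsection{Applications to the non-nef locus}
Let $\varphi:X\dashrightarrow X'$ be a birational map of projective $\bQ$-factorial varieties such that
$X'$ is klt and $\varphi^{-1}$ contracts no divisor. Let $X^\circ$ be the set of smooth points of $X$ at
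which $\varphi$ is a local isomorphism. We view it also as an open subset of $X'$, where its complement
has codimension at least two. Let $p:\widetilde X\to X$ and $q:\widetilde X\to X'$ be a common resolution
which is an isomorphism over $X^\circ$. For an $\bR$-divisor $H$ on $X$, set
$$\Theta_H=p^*H-q^*\varphi_*H.$$
This divisor is supported outside $X^\circ$. It is linear in $H$ and vanishes when $H$ is principal.

\begin{prop}\label{prop:bulle}
Let $\gamma:(\bC,0)\to\widetilde X$ be a holomorphic germ with $\gamma(t)\in X^\circ$ for $t\ne0$. There
are an integer $k\ge1$ and a cycle $\beta$, which is zero or a bubble at $p(\gamma(0))$, such that
$$H\cdot\beta=-k\,\ord_0\gamma^*\Theta_H\qquad\text{for every $\bR$-divisor $H$ on $X$.}$$
\end{prop}

\begin{proof}
After rescaling $t$, the map $q\circ\gamma$ is a disc in an affine open set $V\subset X'$. Apply
Proposition \ref{prop:lissage} with $Z=V\setminus X^\circ$. We get discs $f_l$ in $X^\circ$ that converge
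in $X'$ to $q\circ\gamma(t^k)$. In $X$ they converge to $f(t)=p\circ\gamma(t^k)$, locally uniformly away
from $0$.

Let $H$ be an effective Cartier divisor on $X$ that does not contain the image of $f$. Since $f_l$ takes
values in $X^\circ$, we have $f_l^*H=f_l^*\varphi_*H$. Hurwitz's theorem, applied to a local equation of a
multiple of $\varphi_*H$, gives
$$d_l(H)=k\,\ord_0\gamma^*q^*\varphi_*H\qquad(l\gg0).$$
Lemma \ref{lemm:bulle} now provides $\beta$, and \eqref{eq:degre} is the required formula for $H$. The
general case follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:intro1} and \ref{theo:intro2}]
Call a divisor \emph{adjoint} if it is numerically equivalent to $c(K_X+B)$, with $c>0$, $B$ big and
$(X,B)$ klt. In both theorems $D+A$ is adjoint for every ample $A$, and $D$ is adjoint if it is big. For
an adjoint divisor, the MMP with ample scaling ends with a good minimal model or with a Mori fibre space
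\cite{BCHM10}. We denote this program by $\varphi:X\dashrightarrow X'$ and use the notation above.

\smallskip
(1) One implication is Lemma \ref{lemm:facile}. Conversely, let $x\in\Bm(D)$. Then $x\in\Bm(D+A)$ for
some ample $A$, and an effective cycle that is negative on $D+A$ is negative on $D$. So we may assume that
$D=K_X+B$, with $B$ big and $(X,B)$ klt.

Suppose first that $D$ is pseudo-effective. Then $\varphi_*D$ is semiample and $\Theta_D$ is effective.
Hence $\Bm(D)\subset p(\Supp\Theta_D)$. Apply Proposition \ref{prop:bulle} to a germ $\gamma$ with
$\gamma(0)\in p^{-1}(x)\cap\Supp\Theta_D$. It gives a bubble at $x$ with $D\cdot\beta<0$.

Suppose now that $D$ is not pseudo-effective. A general fibre of the Mori fibration of $X'$ is a klt Fano
variety. By Theorem \ref{theo:xu} its smooth locus contains a free rational curve, which is also free in
the smooth locus of $X'$. The general deformations of this curve lie in $X^\circ$, cover a dense open
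set, and have negative $D$-degree. Choose such deformations $\ell_l$ with $\ell_l(\infty)\to x$ in $X$.
Set $f_l(t)=\ell_l(t/\varepsilon_l)$, where $\varepsilon_l\to0$ fast enough. Then $f_l$ tends to the
constant map $x$ away from $0$, and a subsequence produces a bubble at $x$ in the numerical class of the
$\ell_l$.

\smallskip
(2) The divisors contracted by $\varphi$ are the components of $N(D)$
\cite[Th\'eor\`eme 3.3]{Dru11}. So $\Theta_{E'}=p^*E'$ for each of these components $E'$. Moreover
$p_*\Theta_D=N(D)$, because $\varphi_*D$ is nef and $\Theta_D$ is effective and $q$-exceptional.

The map $p$ is an isomorphism over a general point of $E$. Apply Proposition \ref{prop:bulle} to a germ
transverse to $E$ at such a point. We get $E\cdot\beta=-k$, $D\cdot\beta=-k\nu_E(D)$, and
$E'\cdot\beta=0$ for the other components $E'$. It follows that $P(D)\cdot\beta=0$.

\smallskip
(3) Fix an ample divisor $A$, and let $\varepsilon$ run through a sequence of positive numbers tending to
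$0$. Write $D+\varepsilon A\equiv\mu_\varepsilon E+G_\varepsilon$, where
$0\le\mu_\varepsilon\le\nu_E(D)+\varepsilon$ and $G_\varepsilon$ is effective and does not contain $E$.
The very general point $x$ lies on no $G_\varepsilon$. If $\beta$ is a bubble at $x$ with
$E\cdot\beta<0$, Lemma \ref{lemm:facile} gives
$$(D+\varepsilon A)\cdot\beta\ge(\nu_E(D)+\varepsilon)\,E\cdot\beta.$$
In the limit, $(D\cdot\beta)/(E\cdot\beta)\le\nu_E(D)$.

Conversely, $E$ is a component of $N(D+\varepsilon A)$ when $\varepsilon$ is small. By (2) there is a
bubble $\beta$ at $x$ with $E\cdot\beta<0$ and
$$D\cdot\beta\le(D+\varepsilon A)\cdot\beta=\nu_E(D+\varepsilon A)\,E\cdot\beta.$$
So the supremum is at least $\nu_E(D+\varepsilon A)$, which tends to $\nu_E(D)$.
\end{proof}

\section{The case of Calabi--Yau manifolds}

We now prove Theorem \ref{theo:exemple}. We construct an elliptic Calabi--Yau manifold with an
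exceptional multisection $S$ that contains components of fibres. The divisor $E$ is the image of $S$
under the inversion of the group law.

\subsection{The variety}
Set $N=n-1\ge2$. Let $x_0,x_1$ be coordinates on $\bP^1$, and let $a$ and $h$ be the hyperplane classes
of $\bP^1$ and $\bP^N$. Let $Y$ be the toric $\bP^1$-bundle over $\bP^1\times\bP^N$ whose fibre
coordinates $s$ and $w$ have classes $\sigma$ and $\sigma+h-2a$. Then $-K_Y=2\sigma+(N+2)h$.

Choose general forms on $\bP^N$: $\lambda$ of degree $1$, $G_0,G_1$ of degree $N$, and $\mu,c_0,c_1$ of
degree $N+1$. Set
$$u=\lambda s+x_0^2w,\qquad v=\mu s+G_0x_0^2w,\qquad z=(c_0x_0+c_1x_1)s+G_1x_1^3w.$$
Let $X_0\subset Y$ be the anticanonical hypersurface $uv+x_1wz=0$. Its equation can also be written
\begin{equation}\label{eq:equation}
Q\,w^2+R\,sw+\lambda\mu\,s^2=0,
\end{equation}
where $Q=G_0x_0^4+G_1x_1^4$ and $R=(\mu+\lambda G_0)x_0^2+c_0x_0x_1+c_1x_1^2$.

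The Cartier divisor $S=X_0\cap\{s=0\}$ is the smooth hypersurface $\{Q=0\}\subset\bP^1\times\bP^N$, so
$X_0$ is smooth along $S$. By Bertini's theorem, $X_0$ is smooth where $x_1ws\ne0$, and the divisors of
$x_1,w,u,v,z$ cross normally on $\{s\ne0\}$. Hence $X_0$ is singular only where $s\ne0$, $u=v=0$, and at
least two of $x_1,w,z$ vanish. There it has a local equation $uv=y_1y_2$ or $uv=y_1y_2y_3$.

Blow up the Weil divisor $\{u=x_1=0\}$, and then the strict transform of $\{u=w=0\}$. The local equations
show that this is a small projective resolution $X\to X_0$. So $K_X\sim0$. Since $X_0$ has rational
singularities, the exact sequence $0\to\cO_Y(K_Y)\to\cO_Y\to\cO_{X_0}\to0$ shows that $X$ is connected and
that $H^p(X,\cO_X)=0$ for $0<p<n$.

We have $S|_S\sim K_S\sim2a-h$. This divisor is negative on the curves in the fibres of $S\to\bP^1$, so
$S$ is exceptional. Let $B=\{G_0=G_1=0\}\subset\bP^N$. Then $F=\bP^1\times B$ is a smooth divisor in $S$.
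The divisor of $G_0$ on $S$ is $F+4\{x_1=0\}$, so $F\sim Nh-4a$ and
\begin{equation}\label{eq:effectif}
N(K_S+F)\sim(N-1)F+(2N-4)a.
\end{equation}
The right-hand side is effective. It is big when $N\ge3$, because $F+5a$ is ample.

\subsection{The exceptional divisor}
The generic fibre of $\pi:X\to\bP^N$ is a curve of genus one, and $O=\{x_1=u=0\}$ is a rational section.
Let $\iota$ be the inversion for the group law with origin $O$. Since $K_X\sim0$, the birational
involution $\iota$ is an isomorphism in codimension one. Therefore
$$E=\iota_*S$$
is an exceptional prime divisor.

Let $b$ be a general point of a component of $B$. By the generality of our forms, $\lambda\mu(b)\ne0$, and
the two roots of $R(b)$ have distinct images under $[x_0:x_1]\mapsto[x_0^4:x_1^4]$. Since $v=\mu s$ over
$b$, we have $X=X_0$ over a neighbourhood of $b$. By \eqref{eq:equation}, the fibre over $b$ is the union
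of the smooth rational curves
$$C=\{s=0\}\qquad\text{and}\qquad C'=\{Rw+\lambda\mu s=0\}.$$
The section $O$ meets $C'$ and does not meet $C$.

\begin{lemm}\label{lemm:fibre}
We have $E\cdot C=-2$ and $C'\not\subset E$.
\end{lemm}

\begin{proof}
Near $b$, the fibres of $\pi$ are the double covers of $\bP^1$ branched along $R^2-4\lambda\mu Q$. If such
a fibre is not integral, this quartic is a square $(R+\eta)^2$ with $\eta$ small. Then
$-4\lambda\mu Q=\eta(2R+\eta)$, so $Q$ vanishes at two points whose fourth powers are distinct. This
forces $Q=0$. Thus the fibres near $b$ are integral outside $B$, which has codimension two. Consequently
every vertical divisor is a pull-back near $\pi^{-1}(b)$, and has degree $0$ on $C$.

The divisor $S$ has degree $4$ on the generic fibre, so $S+E\sim8\,O$ there. Since $O\cdot C=0$, we get
$E\cdot C=-S\cdot C=-2$.

Over a neighbourhood of $b$, let $\psi$ be the birational morphism from $X$ to its Weierstrass model with
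zero section $O$ \cite[Theorem 2.1]{Nak88}. It contracts $C$ to a point and maps $C'$ onto the fibre over
$b$. The divisor $\psi(S)$ meets this fibre only at $\psi(C)$. The inversion is biregular on the
Weierstrass model, so $\psi(E)$ also meets this fibre in a single point. Hence $C'\not\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exemple}]
Let $\overline E$ be the normalization of $E$. By adjunction, $\cO_X(E)$ pulls back to
$\cO_{\overline E}(K_{\overline E}+\mathfrak c)$, where the conductor $\mathfrak c$ is an effective
integral divisor. The involution $\iota$ induces a birational map $S\dashrightarrow\overline E$ over
$\bP^N$.

Suppose that a component of $F$ corresponds to a divisor $\overline F$ on $\overline E$. We claim that
$\overline F\le\mathfrak c$. Since $K_S\sim2a-h$, there is a canonical form on $S$ that is regular over a
Zariski neighbourhood of $b$ and does not vanish along $F$. Since $S$ is smooth, this form is regular on
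$\overline E$ over the same neighbourhood. If $\overline F\not\le\mathfrak c$, it gives there a section of
$K_{\overline E}+\mathfrak c$ that does not vanish along $\overline F$. Then $E$ has non-negative degree
on a general fibre of $\overline F\to B$. But by Lemma \ref{lemm:fibre} this fibre maps onto $C$, and
$E\cdot C=-2$. This proves the claim.

Now let $\theta\in H^0(S,m(K_S+F))$, viewed as a rational $m$-canonical form. Since $S$ and $F$ are
smooth, the pair $(S,F)$ is canonical. So $\theta$ is regular along every prime divisor of $\overline E$
that does not come from $F$. Along those that come from $F$ it has a pole of order at most $m$, and they
lie in $\mathfrak c$ by the claim. We obtain injections
$$H^0\big(S,m(K_S+F)\big)\hookrightarrow H^0\big(\overline E,m(K_{\overline E}+\mathfrak c)\big)
\qquad(m\ge1).$$
The theorem now follows from \eqref{eq:effectif}.
\end{proof}

\end{document}
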